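\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\muhat}{\widehat{\mu}^{\times}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ud}{\mathbf{d}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[Uniform multiplicative $p$-adic approximation]
{Extremal numbers for uniform\\ multiplicative $p$-adic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest value of the uniform multiplicative irrationality
exponent of a $p$-adic number is $7/2$, we describe all numbers for which this
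exponent exceeds $13/4$, and we solve a problem of Bugeaud and Schleischitz by
computing the Hausdorff dimension of its level sets.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $p$ be a prime number. For each irrational $\xi\in\bQ_p$ and each real
number $X\ge 1$, we set
\[
 \psi_\xi(X)=\min\big\{|y\xi-x|_p\,;\,(x,y)\in\bZ^2,\ 0<|xy|^{1/2}\le X\big\},
\]
and we denote by $\muhat(\xi)$ the supremum of the real numbers $\mu$ such that
$\psi_\xi(X)\le X^{-\mu}$ for all sufficiently large $X$. The small values of
$\psi_\xi$ are the object of a Littlewood-type conjecture of Einsiedler and
Kleinbock \cite{EK}, which predicts that $\liminf X^2\psi_\xi(X)=0$ (see also
\cite{BB}). Its large values are measured by $\muhat(\xi)$, the \emph{uniform
multiplicative irrationality exponent} of Bugeaud and Schleischitz \cite{BS}.

If $|xy|^{1/2}$ is replaced by $\max\{|x|,|y|\}$, the resulting exponent is
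always $2$. This is not so for $\muhat$. By \cite[Theorem~3.1]{BS}, we have
\begin{equation}
\label{intro:eq:BS}
 2\le\muhat(\xi)\le\frac{5+\sqrt5}{2}=3.618\dots,
\end{equation}
where the lower bound comes from Minkowski's theorem, and by
\cite[Corollary~2.2]{BS} the number $\sum_{j\ge1}p^{j!}$ has exponent $3$. To
our knowledge, no larger value has been found. Both extreme possibilities are
left open in \cite[Section~3]{BS}. The exponent could be always at most $3$.
Alternatively, \eqref{intro:eq:BS} could be optimal, in view of a close
parallel with quadratic approximation to real numbers, where the bound of
Davenport and Schmidt \cite{DS} is attained by the extremal numbers of Roy
\cite{R}. Furthermore, Problem~3.4 of \cite{BS} asks for the Hausdorff
dimension of the sets
\begin{equation}
\label{intro:eq:sets}
 \{\xi\in\bQ_p\setminus\bQ\,;\,\muhat(\xi)\ge\mu\}
 \et
 \{\xi\in\bQ_p\setminus\bQ\,;\,\muhat(\xi)=\mu\}
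\end{equation}
for each $\mu$ in the range \eqref{intro:eq:BS}. The upper bound
$2/(\mu^2-3\mu+3)$ is obtained there for $\mu\ge3$.

Here we show that neither of the two possibilities occurs. The maximum of
$\muhat$ is $7/2$, and it is attained on an explicit countable set which
contains the number
\[
 (1+p)(1+p^4)(1+p^{16})(1+p^{64})\cdots.
\]
More generally, we prove that any $\xi$ with $\muhat(\xi)>13/4$ is given by an
infinite product of a similar shape, and we compute its exponent. We also solve
the above problem. For $2<\mu\le3$, both sets \eqref{intro:eq:sets} have
dimension
\begin{equation}
\label{intro:eq:D}
 D(\mu)=\bigg(\frac{\sqrt2-\sqrt{(\mu-1)(\mu-2)}}{\mu}\bigg)^2,
\end{equation}
a quantity which decreases from $1/2$ to $0$ on that interval. Precise
statements are given in section~\ref{sec:main}. In section~\ref{sec:spec}, we
deduce that the set of values of $\muhat$ contains $[2,19/6]$ and is dense in
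$[2,7/2]$, but has only countably many elements above $10/3$.

Our starting point is taken from \cite{BS}: when $\muhat(\xi)>3$, the best
approximations $(x,y)$ to $\xi$ satisfy alternately $|x|>|y|$ and $|x|<|y|$.
To each pair of consecutive best approximations, we attach a rational number
$z_k$, and the main step is to show that $z_k$ is eventually a power of
$z_{k-1}$. That a large common divisor of $z-1$ and $z'-1$ forces a
multiplicative relation between $z$ and $z'$ is a known principle (cf.\
\cite{BCZ}), of which we only need an elementary form. For the dimension, we
use coverings indexed by chains of best approximations, as Cheung does in
\cite{C} for singular pairs.

\section{Minimal points}
\label{sec:min}

Throughout the paper, $\log$ denotes the logarithm in base $p$, and $\ord$
denotes the $p$-adic valuation. We say that two irrational elements $\xi$ and
$\xi'$ of $\bQ_p$ are \emph{equivalent} if $\xi'=r\xi$ or $\xi'=r/\xi$ for some
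$r\in\bQ^\times$. For each non-zero integer $m$, we have
\[
 \psi_{1/\xi}(X)=|\xi|_p^{-1}\psi_\xi(X),\quad
 \psi_{m\xi}(|m|X)\le\psi_\xi(X),\quad
 \psi_{\xi}(|m|X)\le\psi_{m\xi}(X).
\]
So, whether $\limsup X^\mu\psi_\xi(X)$ is zero, positive and finite, or
infinite depends only on $\mu$ and on the equivalence class of $\xi$. In
particular, equivalent numbers have the same exponent.

Fix an irrational $\xi\in\bQ_p$ with $|\xi|_p=1$. Let $\cP$ denote the set of
pairs $\ux=(x,y)$ of non-zero coprime integers. For such a pair, we set
\[
 h(\ux)=\log|xy|,\quad \delta(\ux)=\log|x/y|,\quad
 n(\ux)=\ord(y\xi-x),\quad g(\ux)=2n(\ux)-h(\ux).
\]
We note that $|\delta(\ux)|\le h(\ux)$, and that $p\nmid xy$ if $n(\ux)>0$. For
each $H\ge0$, we define
\[
 G(H)=\max\{g(\ux)\,;\,\ux\in\cP,\ h(\ux)\le H\}.
\]

\begin{lemma}
\label{min:lemma1}
Let $X\ge1$ and let $H=2\log X$. Then, we have
\[
 H+G(H)-2\le-2\log\psi_\xi(X)\le H+G(H).
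\]
Consequently, $\muhat(\xi)=1+\liminf_{H\to\infty}G(H)/H$.
\end{lemma}

\begin{proof}
The points which enter in the definition of $\psi_\xi(X)$ are the products
$(x,y)=m\ux$ where $\ux\in\cP$ and where $m$ is a positive integer with
$2\log m\le H-h(\ux)$. They satisfy
\[
 2\ord(y\xi-x)=2n(\ux)+2\ord(m)\le H+g(\ux).
\]
When $m$ is the largest admissible power of $p$, the two sides differ by at
most $2$.
\end{proof}

Suppose that $\muhat(\xi)>2$. Then $G$ is an unbounded non-decreasing step
function. So there is a sequence $(\ux_k)_{k\ge0}$ in $\cP$ for which
$h_k=h(\ux_k)$ and $g_k=g(\ux_k)$ increase strictly to infinity, and
$G(H)=g_k$ when $h_k\le H<h_{k+1}$. We call it a sequence of \emph{minimal
points} for $\xi$. The integers $n_k=n(\ux_k)=(g_k+h_k)/2$ are also strictly
increasing, and we have
\begin{equation}
\label{min:eq:mu}
 \muhat(\xi)=1+\liminf_{k\to\infty}\frac{g_k}{h_{k+1}}.
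\end{equation}
These properties persist if we drop finitely many terms at the beginning of
the sequence, and we will do this freely. The points $\ux_k$ are the
multiplicative best approximations of \cite[Section~8]{BS}, and formula
\eqref{min:eq:mu} can be found in \cite[Section~3]{B}.

\begin{lemma}
\label{min:lemma2}
Let $\ux,\ux'\in\cP$ with $\ux'\neq\pm\ux$, and let
$n=\min\{n(\ux),n(\ux')\}$. Then $\ord(\det(\ux,\ux'))\ge n$, with equality if
$n(\ux)\neq n(\ux')$, and we have
\[
 2n\le h(\ux)+h(\ux')+|\delta(\ux)-\delta(\ux')|+2.
\]
In particular, if $\delta(\ux)\delta(\ux')\ge0$, then
\begin{equation}
\label{min:lemma2:eq}
 2n\le h(\ux)+h(\ux')+\max\{h(\ux),h(\ux')\}+2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\ux=(x,y)$ and $\ux'=(x',y')$. The first assertion follows from the
identity $xy'-x'y=y(y'\xi-x')-y'(y\xi-x)$. As this is a non-zero integer, we
obtain $n\le1+\log\max\{|xy'|,|x'y|\}$, which is the second assertion.
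\end{proof}

\section{Notation and statement of the results}
\label{sec:main}

\subsection{A family of infinite products}
\label{main:ssec:prod}
Let $z\in\bQ$ with $0<|z|_p<1$. We write $z=v/w$ in lowest terms with $w>0$,
and we set
\[
 L(z)=\log\big(w\max\{|v|,w\}\big) \et \lambda(z)=\ord(z)/L(z).
\]
Then $0<\lambda(z)\le1$, with $\lambda(z)=1$ if and only if $|z|$ is a power of
$p$.

Let $\ud=(d_k)_{k\ge1}$ be a sequence of integers with $d_k\ge2$ for each $k$.
Starting from $m_0=1$ and $\theta_0=0$, we define
\[
 m_k=d_1\cdots d_k,\quad \theta_k=\frac{1-\theta_{k-1}}{d_k}\quad(k\ge1),
 \et \theta(\ud)=\liminf_{k\to\infty}\theta_k.
\]
All $\theta_k$ lie in $[0,1/2]$, and
$\min\{\theta_{k-1},\theta_k\}\le1/(1+d_k)$. We deduce that
\begin{equation}
\label{main:eq:theta}
 \theta(\ud)=1/3\ \text{ if $d_k=2$ for all large $k$,}\qquad
 \theta(\ud)\le1/4\ \text{ otherwise.}
\end{equation}
Finally, we define a $p$-adic unit and a real number by
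\[
 \xi(z,\ud)=\prod_{j=0}^\infty\frac{1-z^{m_{2j+1}}}{1-z^{m_{2j}}}
 \et
 \mu(z,\ud)=2+\frac{2\lambda(z)-1}{1-\theta(\ud)}.
\]
For example, when $\ud=(2,2,\dots)$ and $z=p^\ell$ for an integer $\ell\ge1$,
we have $\mu(z,\ud)=7/2$, and $\xi(z,\ud)$ is the number
\[
 \xi_\ell=\prod_{j=0}^\infty\big(1+p^{4^j\ell}\big).
\]
The following result is proved in section~\ref{sec:prod}.

\begin{proposition}
\label{main:prop}
If $\mu(z,\ud)>3$, then $\xi=\xi(z,\ud)$ is irrational and
$\muhat(\xi)=\mu(z,\ud)$. Moreover, for each $\ell\ge1$, the quantity
$\limsup X^{7/2}\psi_{\xi_\ell}(X)$ is positive and finite.
\end{proposition}

\subsection{Numbers with a large exponent}
Sections~\ref{sec:rel} and \ref{sec:proof1} establish the following converse.

\begin{theorem}
\label{main:thm:class}
Let $\xi\in\bQ_p\setminus\bQ$ with $\muhat(\xi)>13/4$. Then there exist
$z\in\bQ$ with $0<|z|_p<1$ and a sequence $\ud$ in $\{2,3\}$ such that $\xi$ is
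equivalent to $\xi(z,\ud)$ and $\muhat(\xi)=\mu(z,\ud)$.
\end{theorem}

It leads to the optimal form of \eqref{intro:eq:BS}.

\begin{theorem}
\label{main:thm:max}
For each $\xi\in\bQ_p\setminus\bQ$, we have
\[
 \limsup_{X\to\infty}X^{7/2}\psi_\xi(X)>0 \et \muhat(\xi)\le7/2.
\]
Moreover, the following conditions are equivalent.
\begin{itemize}
\item[(i)] The above upper limit is finite;
\item[(ii)] $\muhat(\xi)=7/2$;
\item[(iii)] $\xi$ is equivalent to $\xi_\ell$ for some integer $\ell\ge1$.
\end{itemize}
\end{theorem}

\subsection{Level sets}
The next statement answers \cite[Problem~3.4]{BS}. Its proof, in
section~\ref{sec:proof2}, is independent of the preceding results.

\begin{theorem}
\label{main:thm:dim}
Each of the two sets \eqref{intro:eq:sets} has Hausdorff dimension $1$ if
$\mu=2$, has dimension $D(\mu)$ given by \eqref{intro:eq:D} if $2<\mu\le3$, and
has dimension $0$ or is empty if $\mu>3$. In particular, the set of all $\xi$
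with $\muhat(\xi)>2$ has dimension $1/2$.
\end{theorem}

\subsection{Proof of Theorem~\ref{main:thm:max}}
Assume Proposition~\ref{main:prop} and Theorem~\ref{main:thm:class}, and
suppose that $\muhat(\xi)\ge7/2$. Then $\xi$ is equivalent to a number
$\xi(z,\ud)$ with $\mu(z,\ud)\ge7/2$. As $\lambda(z)\le1$ and
$\theta(\ud)\le1/3$, both of these inequalities are equalities. Thus, $|z|$ is
a power of $p$ and, by \eqref{main:eq:theta}, we have $d_k=2$ for all large
$k$. On the other hand, the identity
\[
 \xi(z,\ud)\,\xi\big(z^{d_1},(d_2,d_3,\dots)\big)=(1-z)^{-1}
\]
shows that the two factors on the left are equivalent. After applying it
sufficiently many times, we may assume that $\ud=(2,2,\dots)$ and that $z$ is a
square. So (iii) holds.

Conversely, by Proposition~\ref{main:prop}, condition (iii) implies both (i)
and (ii), as well as the positivity of the upper limit. Since (i) implies that
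$\muhat(\xi)\ge7/2$, all assertions of the theorem follow.

\section{The products $\xi(z,\ud)$}
\label{sec:prod}

Let $z=v/w$ and $\ud$ be as in section~\ref{main:ssec:prod}, and write
$\xi=\xi(z,\ud)$, $L=L(z)$ and $\lambda=\lambda(z)$. We define rational
functions $R_k(T)$ by
\[
 R_0=1 \et R_kR_{k+1}=1-T^{m_k}\quad(k\ge0).
\]
We also set $e_k=\theta_km_k$, so that $e_0=0$ and $e_k+e_{k+1}=m_k$. As
$m_k\ge2m_{k-1}$, we have $e_{k+1}\ge e_k+2e_{k-1}$, and so both $e_k$ and
$e_{k+1}-e_k$ tend to infinity.

\begin{lemma}
\label{prod:lemma}
Write $R_k(z)=a_k/b_k$ in lowest terms with $b_k>0$. Then, we have
\[
 b_k=w^{e_k},\quad |a_k|\asymp\max\{|v|,w\}^{e_k} \et
 \ord\big(\xi^{(-1)^k}-R_k(z)\big)=\lambda Lm_k,
\]
with implied constants depending only on $z$.
\end{lemma}

\begin{proof}
If $R_k$ is a divisor of $1-T^{m_k}$ in $\bZ[T]$, then so is $R_{k+1}$, and
thus $R_{k+1}$ divides $1-T^{m_{k+1}}$. By induction, each $R_k$ is therefore a
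polynomial of $\bZ[T]$, of degree $e_k$, with leading coefficient $\pm1$. This
gives $b_k=w^{e_k}$. Next, we note that
\[
 R_k(z)=\prod_{j=0}^{k-1}(1-z^{m_j})^{(-1)^{k-1-j}},
\]
while $\xi^{(-1)^k}$ is the same product extended to all $j\ge0$. This yields
the third formula. Since $|z|\neq1$, the series with general term
$\log|1-z^m|-m\log\max\{1,|z|\}$, $m\ge1$, is absolutely convergent. So the
same product also gives $|R_k(z)|\asymp\max\{1,|z|\}^{e_k}$.
\end{proof}

\subsection*{Proof of Proposition~\ref{main:prop}}
Set $\uy_k=(a_k,b_k)$ if $k$ is even and $\uy_k=(b_k,a_k)$ if $k$ is odd. Let
$h_k$, $n_k$ and $g_k$ denote the values of $h$, $n$ and $g$ at $\uy_k$. By the
lemma, we have
\begin{equation}
\label{prod:eq1}
 h_k=Le_k+\cO(1) \et n_k=\lambda Lm_k.
\end{equation}
Since $e_{k+1}=(1-\theta_k)m_k$, this gives
\begin{equation}
\label{prod:eq2}
 1+\frac{g_k}{h_{k+1}}=2+\frac{2\lambda-1}{1-\theta_k}+o(1).
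\end{equation}
Suppose that $\mu(z,\ud)>3$. Then $\lambda>1/2$, thus $|z|>1$, and the lower
limit of \eqref{prod:eq2} is $\mu(z,\ud)$. So there exists $\epsilon>0$ such
that, for all large $k$,
\[
 h_k<h_{k+1},\quad g_k\ge(2+\epsilon)h_{k+1} \et
 \delta(\uy_k)\delta(\uy_{k+1})<0.
\]
In particular, we have $2n_k\ge3h_k$. If $\xi$ were rational, then, since $n_k$
is finite, we would have $n_k\le h_k+\cO(1)$. Thus $\xi$ is irrational.

Let $k$ be large, and let $\ux\in\cP$ with $h(\ux)<h_{k+1}$ and
$\ux\neq\pm\uy_k$. Choose $j\in\{k,k+1\}$ such that
$\delta(\ux)\delta(\uy_j)\ge0$. Then \eqref{min:lemma2:eq} gives
\[
 2\min\{n(\ux),n_j\}\le h(\ux)+h_j+h_{k+1}+2.
\]
The right hand side is less than $h_j+(2+\epsilon)h_{k+1}\le2n_j$. So the
minimum is $n(\ux)$, and we get $g(\ux)\le2h_{k+1}+2<g_k$. This means that
$G(H)=g_k$ when $h_k\le H<h_{k+1}$. By Lemma~\ref{min:lemma1} and
\eqref{prod:eq2}, we conclude that $\muhat(\xi)=\mu(z,\ud)$.

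For $\xi=\xi_\ell$, we have $\lambda=1$, $m_k=2^k$ and $e_k=(2^k-(-1)^k)/3$.
Then \eqref{prod:eq1} yields $g_k=(5/2)h_{k+1}+\cO(1)$. Thus $G(H)-5H/2$ has a
finite lower limit, and the last assertion follows from
Lemma~\ref{min:lemma1}.

\section{Multiplicative relations}
\label{sec:rel}

In this section and the next, we fix an irrational $\xi\in\bQ_p$ with
$|\xi|_p=1$ and $\muhat(\xi)>13/4$, and a sequence of minimal points
$(\ux_k)_{k\ge0}$ for $\xi$ with $n_0>0$. An index $k$ is called \emph{large}
if it exceeds a suitable bound depending only on these data. By
\eqref{min:eq:mu}, we have
\begin{equation}
\label{rel:eq:hyp}
 \lim_{k\to\infty}(4g_k-9h_{k+1})=\infty.
\end{equation}

If $\delta(\ux_k)\delta(\ux_{k+1})\ge0$, then \eqref{min:lemma2:eq} gives
$g_k\le2h_{k+1}+2$, which is impossible for large $k$ (cf.\
\cite[Theorem~3.3]{BS}). So, after dropping the first terms, we may write
$\ux_k=(a_k,b_k)$ for even $k$ and $\ux_k=(b_k,a_k)$ for odd $k$, with
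$|a_k|>|b_k|$. The integers $a_k$, $b_k$ and $p$ are pairwise coprime and, by
Lemma~\ref{min:lemma2}, we have
\begin{equation}
\label{rel:eq:det}
 b_kb_{k+1}-a_ka_{k+1}=u_kp^{n_k}
\end{equation}
for an integer $u_k$ prime to $p$. We define
\[
 r_k=\frac{a_k}{b_k} \et z_k=1-r_kr_{k+1}=\frac{u_kp^{n_k}}{b_kb_{k+1}},
\]
so that $\ord(z_k)=n_k$. We say that $k$ is \emph{regular} if $z_k=z_{k-1}^j$
for some integer $j\ge2$. Our aim is to show that all large indices are
regular. To this end, we set
\[
 A_k=\log|a_k|,\quad B_k=2+\log|b_k| \et U_k=\log|u_k|,
\]
where the term $2$ serves to absorb error terms. Since
$\log|z_k|\ge(g_k-h_{k+1})/2$ tends to infinity, we have
$\log|z_k|=\log|r_kr_{k+1}|+o(1)$. Thus,
\begin{align}
 \log|z_k|&=A_k+A_{k+1}-B_k-B_{k+1}+4+o(1),\label{rel:eq:z}\\
 n_k&=A_k+A_{k+1}-U_k+o(1).\label{rel:eq:n}
\end{align}
Substituting \eqref{rel:eq:n} into \eqref{rel:eq:hyp}, we find that
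$A_{k+1}+4B_k+9B_{k+1}+8U_k\le4A_k$ for large $k$. In terms of the non-negative
ratios
\[
 (\alpha,\omega,\beta_0,\beta_1,\beta_2,\gamma_0,\gamma_1)
 =A_k^{-1}(A_{k-1},A_{k+1},B_{k-1},B_k,B_{k+1},U_{k-1},U_k),
\]
this inequality, at the indices $k-1$ and $k$, reads
\begin{align}
 1+4\beta_0+9\beta_1+8\gamma_0&\le4\alpha,\label{rel:eq:C1}\\
 \omega+4\beta_1+9\beta_2+8\gamma_1&\le4.\label{rel:eq:C2}
\end{align}
We write $\alpha(k)$, $\omega(k)$, etc., when the index needs to be specified.
Then,
\begin{equation}
\label{rel:eq:shift}
 \alpha(k+1)=\frac1{\omega(k)},\quad
 \beta_0(k+1)=\frac{\beta_1(k)}{\omega(k)} \et
 \beta_1(k+1)=\frac{\beta_2(k)}{\omega(k)}.
\end{equation}

\begin{lemma}
\label{rel:lemma1}
Let $k$ be large, and let $i,j$ be integers with $1\le i\le j\le4$ and
$z_k^i\neq z_{k-1}^j$. Then at least one of the following inequalities holds:
\begin{itemize}
\item[(a)] $i\gamma_1+j\beta_0+(j-i)\beta_1>1$;
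\item[(b)] $i(1+\omega)-j(1+\alpha-\beta_0-\gamma_0)+(j-i)\beta_1>1$;
\item[(c)] $j\gamma_0+i\beta_2>1$;
\item[(d)] $j(1+\alpha)-i(1+\omega-\beta_2-\gamma_1)>1$.
\end{itemize}
If $i=j=1$, then {\rm (b)} or {\rm (c)} holds.
\end{lemma}

\begin{proof}
By \eqref{rel:eq:det}, we have $u_kp^{n_k}\equiv b_kb_{k+1}$ and
$u_{k-1}p^{n_{k-1}}\equiv b_{k-1}b_k$ modulo $a_k$. So the integers
\[
 (u_kp^{n_k})^i(b_{k-1}b_k)^j \et (u_{k-1}p^{n_{k-1}})^j(b_kb_{k+1})^i
\]
are congruent modulo $a_k$. They are distinct by hypothesis. Set
$e=in_k-jn_{k-1}$. Since $a_k$ is prime to $pb_k$, the integers
\[
 P=u_k^ib_{k-1}^jb_k^{j-i}p^{\max\{0,e\}} \et
 Q=u_{k-1}^jb_{k+1}^ip^{\max\{0,-e\}}
\]
are also distinct and congruent modulo $a_k$, thus
$A_k\le1+\log\max\{|P|,|Q|\}$. So one of the numbers
\[
 iU_k+jB_{k-1}+(j-i)B_k+\max\{0,e\},\qquad jU_{k-1}+iB_{k+1}+\max\{0,-e\}
\]
is at least $A_k+1$. Using \eqref{rel:eq:n} to estimate $e$, we obtain (b) or
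(c) if $e\ge0$, and (a) or (d) if $e<0$. For $i=j=1$, we have $e>0$.
\end{proof}

\begin{lemma}
\label{rel:lemma2}
For large $k$, we have $\omega>1+\alpha-\beta_0-\gamma_0$. Moreover,
\begin{equation}
\label{rel:eq:F}
 8\omega>9+9\beta_1+4(\alpha-\beta_0),
\end{equation}
as well as $\omega>5/4$ and $\beta_2+\gamma_1\le(4-\omega)/8<11/32$.
\end{lemma}

\begin{proof}
We have $z_k\neq z_{k-1}$ because $n_k>n_{k-1}$. Since $h_{k-1}<h_k$, we also
have $\alpha\le1+\beta_1$, and so $\gamma_0\le3/8$ by \eqref{rel:eq:C1}. As
$\beta_2\le4/9$ by \eqref{rel:eq:C2}, inequality (c) fails for $i=j=1$. Thus
(b) holds, which is the first assertion. By \eqref{rel:eq:C1}, we have
$\alpha-\beta_0\ge1/4$ and
\begin{equation}
\label{rel:eq:C1bis}
 8(\alpha-\beta_0-\gamma_0)\ge1+9\beta_1+4(\alpha-\beta_0).
\end{equation}
This gives \eqref{rel:eq:F} and $\omega>5/4$. The last estimate follows from
\eqref{rel:eq:C2}.
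\end{proof}

The next lemma provides two sufficient conditions for regularity.

\begin{lemma}
\label{rel:lemma3}
Let $k$ be large. Suppose that $\alpha\le2/5$ or that
\begin{equation}
\label{rel:eq:R}
 3\alpha+7\beta_0+2\beta_1+4\gamma_0\le2.
\end{equation}
Then $k$ is regular.
\end{lemma}

\begin{proof}
Set $\kappa_j=j(\beta_0+\gamma_0)+(j-1)\beta_1$. We claim that
\begin{equation}
\label{rel:lemma3:eq}
 \kappa_4\le3/5 \et (8-j)\alpha+9\kappa_j\le4+j\quad(j=1,2,3).
\end{equation}
As the second condition is affine in $j$, it suffices to check it for $j=1$
and $j=3$. If $\alpha\le2/5$, then \eqref{rel:eq:C1} gives
$\kappa_j\le j(\alpha-1/4)\le3j/20$, and the claim follows. Suppose instead
that \eqref{rel:eq:R} holds. Multiplying it by $5/2$ yields the case $j=1$.
Adding $4$ times \eqref{rel:eq:R} to respectively $3/2$ times and $3$ times
\eqref{rel:eq:C1}, we find
\[
 6\alpha+34\beta_0+\frac{43}{2}\beta_1+28\gamma_0\le\frac{13}{2}
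 \et
 40\beta_0+35\beta_1+40\gamma_0\le5.
\]
These yield the case $j=3$ and the bound $\kappa_4\le1/2$. So the claim holds.

We now apply Lemma~\ref{rel:lemma1} with $i=1$. Since
$\kappa_4+\beta_2+\gamma_1<1$, the inequalities (a) and (c) fail for each
$j\le4$. Inequality (b) reads $\omega>j(1+\alpha)-\kappa_j$. It holds for $j=1$
by Lemma~\ref{rel:lemma2}, and it fails for $j=4$ because $\omega\le4$,
$\alpha\ge1/4$ and $\kappa_4<1$. Choose $j\in\{1,2,3\}$ such that it holds for
$j$ but not for $j+1$. If $z_k\neq z_{k-1}^{j+1}$, then (d) holds for $j+1$. As
$\beta_2+\gamma_1\le(4-\omega)/8$, we deduce that
\[
 9j(1+\alpha)-9\kappa_j<9\omega<8(j+1)(1+\alpha)-12,
\]
against \eqref{rel:lemma3:eq}. Thus $z_k=z_{k-1}^{j+1}$.
\end{proof}

\begin{proposition}
\label{rel:prop}
Let $k$ be a large regular index, and write $z_k=z_{k-1}^j$. Then
$j\in\{2,3\}$ and $k+1$ is regular.
\end{proposition}

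\begin{proof}
Since $j\ge2$, the estimate \eqref{rel:eq:z} yields
$1+\omega-\beta_1-\beta_2\ge j(1+\alpha-\beta_0-\beta_1)$. Using
\eqref{rel:eq:C1}, we deduce that
\begin{equation}
\label{rel:prop:eq}
 \omega\ge\frac{5j}{4}-1+\Big(\frac{5j}{4}+1\Big)\beta_1+\beta_2+2j\gamma_0.
\end{equation}
As $\omega\le4$ and $\beta_2>0$, this requires $j\le3$. If $j=3$, we get
$\alpha(k+1)\le4/11<2/5$, and Lemma~\ref{rel:lemma3} shows that $k+1$ is
regular.

Suppose that $j=2$. Then $r_{k+1}=r_{k-1}(1+z_{k-1})$, and so $b_{k+1}$ divides
$b_{k-1}^2b_k$. Since $u_k=u_{k-1}^2b_{k+1}/(b_{k-1}^2b_k)$, it follows that
$U_k\le2U_{k-1}$. Then \eqref{rel:prop:eq} gives
\[
 2A_{k+1}\ge3A_k+7B_k+2B_{k+1}+4U_k.
\]
This is condition \eqref{rel:eq:R} at the index $k+1$, which is therefore
regular.
\end{proof}

\section{Proof of Theorem~\ref{main:thm:class}}
\label{sec:proof1}

We keep the notation of section~\ref{sec:rel}. In order to use
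Proposition~\ref{rel:prop}, we need a large regular index to start from.

\begin{proposition}
\label{proof1:prop}
There are infinitely many regular indices.
\end{proposition}

\begin{proof}
Suppose on the contrary that no large index is regular. All estimates below
are meant for all large $k$. By Lemma~\ref{rel:lemma3}, we have $\alpha>2/5$.
By Lemma~\ref{rel:lemma2} and \eqref{rel:eq:C2}, we also have $\omega>5/4$ and
$\beta_2/\omega\le(4-\omega)/(9\omega)<1/4$. So \eqref{rel:eq:shift} yields
\begin{equation}
\label{proof1:eq1}
 \omega<5/2,\quad \alpha<4/5,\quad \beta_1<1/4 \et \beta_0<1/5.
\end{equation}

\textbf{Step 1.} We apply Lemma~\ref{rel:lemma1} with $(i,j)=(1,2)$. Inequality
(a) fails because $11/32+2/5+1/4<1$. By \eqref{rel:eq:C1}, we have
$2\gamma_0\le\alpha-1/4<11/20$, so (c) fails. By \eqref{rel:eq:C1} again, (b)
would give $\omega>5/2$. Thus (d) holds, namely
$\omega<2\alpha+\beta_2+\gamma_1$. By \eqref{rel:eq:C2}, this implies that
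\begin{equation}
\label{proof1:eq:G}
 9\omega+4\beta_1<16\alpha+4.
\end{equation}
Eliminating $\omega$ between \eqref{rel:eq:F} and \eqref{proof1:eq:G}, we
obtain
\begin{equation}
\label{proof1:eq:N}
 49+113\beta_1<92\alpha+36\beta_0.
\end{equation}

\textbf{Step 2.} We improve on \eqref{proof1:eq1}. Suppose that
$\alpha-\beta_0\ge\eta$ for all large $k$, where $0\le\eta\le1/2$. Then
\eqref{rel:eq:F} at the index $k-1$ gives $(9+4\eta)\alpha+9\beta_0<8$. In view
of \eqref{proof1:eq:N}, we deduce that
\begin{equation}
\label{proof1:eq2}
 \alpha+\frac34\beta_0<\bar\alpha:=\frac{8}{9+4\eta}
 \et
 \beta_1<\frac{92\bar\alpha-49}{113}.
\end{equation}
In the other direction, \eqref{rel:eq:shift} and \eqref{proof1:eq:G} give
\begin{equation}
\label{proof1:eq3}
 \alpha(k+1)-\beta_0(k+1)=\frac{1-\beta_1}{\omega}
 >\frac{9(1-\beta_1)}{16\alpha+4(1-\beta_1)},
\end{equation}
where the last expression decreases with $\alpha$ and with $\beta_1$. By
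\eqref{proof1:eq1} and \eqref{proof1:eq3}, we may take $\eta=5/12$. Then
\eqref{proof1:eq2} gives $\alpha<3/4$ and $\beta_1<1/5$ and so, by
\eqref{proof1:eq3}, we may take $\eta=0.47$. Thus,
\begin{equation}
\label{proof1:eq4}
 \alpha-\beta_0\ge0.47,\quad \alpha+\frac34\beta_0<0.736 \et \beta_1<1/6.
\end{equation}
The last inequality, at the index $k-1$, means that $\beta_0<\alpha/6$. Using
this together with \eqref{rel:eq:F} and \eqref{proof1:eq:G}, we get
\begin{equation}
\label{proof1:eq5}
 \beta_0<0.11 \et 1.36<\omega<1.76.
\end{equation}

\textbf{Step 3.} We apply Lemma~\ref{rel:lemma1} with $(i,j)=(2,3)$. Either one
of the inequalities (a)--(d) holds, or we have
\begin{itemize}
\item[(e)] $z_k^2=z_{k-1}^3$.
\end{itemize}
By \eqref{rel:eq:C2} and \eqref{proof1:eq5}, we have
$2\gamma_1+\beta_1\le1-\omega/4<0.66$ and $3\beta_0<0.33$. So (a) fails. If (d)
holds, then \eqref{rel:eq:C2} gives $9\omega<12\alpha+4$, and \eqref{rel:eq:F}
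yields $49<60\alpha+36\beta_0$, against \eqref{proof1:eq4}. This leaves three
cases.

Suppose that (b) holds. Using \eqref{rel:eq:C1bis}, we find that
$16\omega>19+19\beta_1+12(\alpha-\beta_0)$. By \eqref{proof1:eq:G} and
\eqref{proof1:eq4}, this gives
\begin{equation}
\label{proof1:eq6}
 \omega>3/2 \et 107+235\beta_1<148\alpha+108\beta_0<109.
\end{equation}
In particular, we have $\beta_1<0.02$.

Suppose that (c) holds, namely that $2\beta_2>1-3\gamma_0$. By
\eqref{rel:eq:C1} and \eqref{proof1:eq4}, we have
$\gamma_0<0.243-9\beta_1/8$, thus $\beta_2>0.13$. Lemma~\ref{rel:lemma2} and
\eqref{rel:eq:C1} also give $\omega>5/4+9\beta_1/4+\gamma_0$, while
\eqref{proof1:eq:N} at the index $k+1$ reads
$49\omega+113\beta_2<92+36\beta_1$. Altogether, we obtain
\[
 25.75+74.25\beta_1<120.5\gamma_0<29.3-135\beta_1,
\]
and so $\beta_1<0.02$ once again.

Suppose that (e) holds, and write $z_k/z_{k-1}=v/w$ in lowest terms. Then
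$z_{k-1}=v^2/w^2$ and $z_k=v^3/w^3$, thus
\[
 a_{k-1}a_kw^2=b_{k-1}b_k(w^2-v^2) \et a_ka_{k+1}w^3=b_kb_{k+1}(w^3-v^3).
\]
As $a_k$ is prime to $b_k$ and as $\gcd(w^2-v^2,w^3-v^3)=|w-v|$, it follows
that $a_k$ divides $b_{k-1}b_{k+1}(w-v)$. Moreover, we have
$0<|w-v|\le2|v|$ and $v^2\le|u_{k-1}|p^{n_{k-1}}$. By \eqref{rel:eq:n}, we
deduce that $A_k\le B_{k-1}+B_{k+1}+(A_{k-1}+A_k)/2$, that is
$1\le\alpha+2\beta_0+2\beta_2$. Then \eqref{proof1:eq4} and \eqref{proof1:eq5}
yield $\beta_2>0.06$.

\textbf{Step 4.} If (c) or (e) holds at a large index $k$, then
$\beta_1(k+1)>0.06/1.76>0.02$. This excludes (b) and (c) at the index $k+1$, so
(e) holds there. By induction, we then have $n_{k+m}=(3/2)^mn_k$ for each
$m\ge0$, which is impossible as these are positive integers. Hence (b) holds at
all large indices. It follows that $\beta_0<0.02\alpha$, and
\eqref{proof1:eq6} gives both $\alpha>0.7$ and $\omega>3/2$ for all large $k$.
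This contradicts $\alpha(k+1)\omega(k)=1$.
\end{proof}

We can now prove Theorem~\ref{main:thm:class}. Replacing $\xi$ by an equivalent
number, we may assume as above that $|\xi|_p=1$. By Propositions~\ref{rel:prop}
and \ref{proof1:prop}, after dropping an even number of minimal points, we have
$z_k=z_{k-1}^{d_k}$ with $d_k\in\{2,3\}$ for each $k\ge1$. Set $z=z_0$ and
$\ud=(d_k)_{k\ge1}$. In the notation of section~\ref{sec:prod}, we get
\[
 r_kr_{k+1}=1-z^{m_k}=R_k(z)R_{k+1}(z),
 \quad\text{thus}\quad
 r_k=r_0^{(-1)^k}R_k(z)\quad(k\ge0).
\]
Since $r_{2k}$ converges to $\xi$ in $\bQ_p$, this gives $\xi=r_0\,\xi(z,\ud)$.
By Lemma~\ref{prod:lemma}, it also shows that the numbers $h_k$ and
$n_k=\ord(z_k)$ attached to the minimal points of $\xi$ satisfy
\eqref{prod:eq1}, and so \eqref{prod:eq2}. As $\muhat(\xi)>2$, formula
\eqref{min:eq:mu} then requires $\lambda(z)>1/2$ and yields
$\muhat(\xi)=\mu(z,\ud)$.

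\section{Proof of Theorem~\ref{main:thm:dim}}
\label{sec:proof2}

Fix $\mu\in\left]2,3\right[$, and define
\[
 f(\sigma)=\frac{\sigma(3-\mu-2\sigma)}{1-\mu\sigma}
 \quad\text{for $0\le\sigma\le(3-\mu)/2$.}
\]
Setting $c=(\mu-1)(\mu-2)\in\left]0,2\right[$ and $q=1-\mu\sigma\in[c/2,1]$, we
find that $\mu^2f(\sigma)=2+c-2q-c/q$. So the maximum of $f$ is $D(\mu)$, and
it is attained at the interior point where $q=\sqrt{c/2}$. For the upper bound
on the dimension, we need three lemmas.

\begin{lemma}
\label{proof2:lemma1}
Let $\ux\in\cP$, and let $n\ge0$ and $H\ge1$ be integers. There are at most
$16pH\,p^{\max\{0,H-n\}}$ points $\ux'\in\cP$ with $h(\ux')\le H$ for which
$p^n$ divides $\det(\ux,\ux')$.
\end{lemma}

\begin{proof}
The divisibility condition defines a sublattice of $\bZ^2$ of index $p^n$. Each
of the points $\ux'$ lies in one of the $H+1$ rectangles $|x|\le p^{i+1}$,
$|y|\le p^{H-i}$ with $0\le i\le H$. Suppose that such a rectangle contains
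$m\ge2$ pairs $\pm\ux'$. Ordering these points by argument, we obtain $2m$
triangles with a vertex at the origin and with disjoint interiors, each of area
at least $p^n/2$. Thus $mp^n\le4p^{H+1}$, and the bound follows.
\end{proof}

In the next two lemmas, $\xi$ is an irrational $p$-adic unit with
$\muhat(\xi)>\mu$. By \eqref{min:eq:mu}, we may choose its sequence of minimal
points so that
\begin{equation}
\label{proof2:eq1}
 2n_k\ge h_k+(\mu-1)h_{k+1}>\mu h_k \quad\text{for each $k\ge0$.}
\end{equation}

\begin{lemma}
\label{proof2:lemma2}
We have $k=\cO(\log h_k)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Write $\mu=2+4\epsilon$. Let $H$ be large, and let $\ux_j$ and $\ux_k$ be
distinct minimal points with $h_j,h_k\in[H,(1+\epsilon)H]$. By
Lemma~\ref{min:lemma2} and \eqref{proof2:eq1}, we have
$|\delta(\ux_j)-\delta(\ux_k)|\ge2\epsilon H-2\ge\epsilon H$. As
$|\delta(\ux_k)|\le h_k$, this interval contains $h_k$ for at most
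$3+2/\epsilon$ indices $k$.
\end{proof}

\begin{lemma}
\label{proof2:lemma3}
Set $s_k=\sum_{j=0}^{k-1}\max\{0,h_{j+1}-n_j\}$. Then
$\liminf s_k/n_k\le D(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{proof2:eq1}, we have $2(h_{j+1}-n_j)\le(3-\mu)(h_{j+1}-h_j)$ for each
$j$, thus
\[
 \sigma:=\limsup_{k\to\infty}s_k/h_k\le(3-\mu)/2<1/2.
\]
Suppose that $s_k\ge tn_k$ for some $t>0$ and all large $k$. It suffices to
show that $t\le f(\sigma)$. As $n_k\ge h_k$, we have $\sigma\ge t$. Choose
$\sigma'\in\left]\sigma,1/2\right[$. For large $k$, the ratio $t_k=s_k/n_k$
lies in $[t,\sigma']$, and \eqref{proof2:eq1} gives
$(\mu-1)h_{k+1}\le2n_k-s_k/\sigma'$. So,
\[
 \frac{n_k-s_k}{h_{k+1}}\ge\frac{(\mu-1)(1-t_k)}{2-t_k/\sigma'}
 \ge\frac{(\mu-1)(1-t)}{2-t/\sigma'},
\]
where the second inequality uses $1/\sigma'>2$. Since $s_k\to\infty$, we have
$s_{k+1}>s_k$ for infinitely many $k$. For those $k$, we find
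$s_{k+1}/h_{k+1}=1-(n_k-s_k)/h_{k+1}$, while for the others we have
$s_{k+1}/h_{k+1}\le s_k/h_k$. Taking the upper limit and then letting $\sigma'$
tend to $\sigma$, we conclude that
\[
 \sigma\le1-\frac{(\mu-1)(1-t)}{2-t/\sigma}.
\]
This amounts to $t(1-\mu\sigma)\le\sigma(3-\mu-2\sigma)$, as needed.
\end{proof}

\subsection*{The upper bound}
Fix $d>D(\mu)$. For each integer $n\ge1$, consider the finite sequences
$\uy_0,\dots,\uy_k$ in $\cP$ with $k\le\sqrt n$, $h(\uy_0)\le\sqrt n$ and
$h(\uy_j)\le n$ for each $j$, for which there exist integers
$\ell_0,\dots,\ell_{k-1}\in[0,n]$ such that
\[
 p^{\ell_j}\mid\det(\uy_j,\uy_{j+1})\quad(0\le j<k)
 \et
 \sum_{j=0}^{k-1}\max\{0,h(\uy_{j+1})-\ell_j\}\le dn.
\]
There are $p^{o(n)}$ choices for $k$, for $\uy_0$, and for the integers
$\ell_j$ and $H_j=\lfloor h(\uy_{j+1})\rfloor+1$. For each choice,
Lemma~\ref{proof2:lemma1} leaves at most $(16p^2(n+1))^kp^{dn}$ sequences. So
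the set $E_n$ of their last terms has at most $p^{dn+o(n)}$ elements.

Let $\xi$ be as above. By Lemmas~\ref{min:lemma2}, \ref{proof2:lemma2} and
\ref{proof2:lemma3}, we have $\ux_k\in E_{n_k}$ for infinitely many $k$. Thus,
for infinitely many $n$, the number $\xi$ lies in one of the balls of radius
$p^{-n}$ centered at $x/y$ with $(x,y)\in E_n$. As $\sum_n|E_n|p^{-sn}$
converges for each $s>d$, these numbers $\xi$ form a set of dimension at most
$d$. Multiplying by powers of $p$, we deduce that the set of all $\xi$ with
$\muhat(\xi)>\mu$ has dimension at most $D(\mu)$. Since $D$ is continuous, it
follows that
\begin{equation}
\label{proof2:eq2}
 \dim\{\xi\,;\,\muhat(\xi)\ge\mu'\}\le D(\mu')
 \quad\text{for each $\mu'\in\left]2,3\right]$.}
\end{equation}
As $D(3)=0$, this settles the case $\mu\ge3$ of the theorem. As $D(2)=1/2$, it
also shows that almost all $\xi$ have exponent $2$, which settles the case
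$\mu=2$.

\subsection*{The lower bound}
Let again $2<\mu<3$, let $\sigma$ be the point where $f(\sigma)=D(\mu)$, and
set
\[
 \tau=\frac{1-2\sigma}{3-\mu-2\sigma} \et
 \rho=\frac{1-\mu\sigma}{3-\mu-2\sigma}.
\]
Then we have $\tau>1$, $2\rho-1=(\mu-1)\tau$ and $\tau-\rho=\sigma(\tau-1)$,
thus $1<\rho<\tau$. We say that a positive integer $i$ is \emph{free} if it
belongs to none of the intervals $\left[\tau^k,\rho\tau^k\right[$ with
$k\ge0$. Let $K$ denote the set of numbers $1+\sum c_ip^i$, where $i$ runs
through the free integers and $c_i\in\{0,\dots,p-1\}$.

Let $\xi\in K\setminus\bQ$. Truncating its expansion to the terms with
$i<\tau^k$ gives a positive integer $x$ for which the point $\ux=(x,1)$ has
$h(\ux)\le\tau^k+1$ and $n(\ux)\ge\rho\tau^k$, thus
$g(\ux)\ge(\mu-1)\tau^{k+1}-1$. By Lemma~\ref{min:lemma1}, this implies that
$\muhat(\xi)\ge\mu$.

Let $\nu$ be the probability measure on $K$ for which the digits $c_i$ are
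independent and uniformly distributed. A ball of radius $p^{-n}$ has measure at
most $p^{-N(n)}$, where $N(n)$ counts the free integers less than $n$. The
lower limit of $N(n)/n$ is attained along $n=\lceil\rho\tau^k\rceil$, where
$N(n)=\sigma\tau^k+\cO(k)$. So it is $\sigma/\rho=D(\mu)$. By the mass
distribution principle, $\nu$ vanishes on each set of dimension less than
$D(\mu)$. Since $D$ is strictly decreasing, \eqref{proof2:eq2} shows that
$\{\xi\,;\,\muhat(\xi)>\mu\}$ is a countable union of such sets. Thus
$\muhat(\xi)=\mu$ for $\nu$-almost all $\xi$, and both sets
\eqref{intro:eq:sets} have dimension at least $D(\mu)$. The last assertion of
the theorem follows by letting $\mu$ tend to $2$.

\section{The spectrum of the exponent}
\label{sec:spec}

Let $\cS$ denote the set of values taken by $\muhat$ on $\bQ_p\setminus\bQ$. By
Proposition~\ref{main:prop} and Theorem~\ref{main:thm:class}, its elements
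above $13/4$ are exactly the numbers $\mu(z,\ud)>13/4$ where $\ud$ is a
sequence in $\{2,3\}$. We end with a description of its size.

\begin{theorem}
\label{spec:thm}
The set $\cS$ is a dense subset of $[2,7/2]$ with the following properties.
\begin{itemize}
\item[(i)] It contains the interval $[2,19/6]$.
\item[(ii)] Its intersection with $\left]13/4,7/2\right]$ has Hausdorff
dimension $s=0.787\dots$, where $2^{-s}+3^{-s}=1$.
\item[(iii)] Its intersection with $\left]10/3,7/2\right]$ consists of the
numbers $3\lambda(z)+1/2$ in that interval, and so it is countable.
\end{itemize}
\end{theorem}

\begin{proof}
If $\mu(z,\ud)>10/3$, then $\theta(\ud)>1/4$, thus $\theta(\ud)=1/3$ by
\eqref{main:eq:theta}, and $\mu(z,\ud)=3\lambda(z)+1/2$. This gives (iii). For
positive integers $n$ and $u$ with $p\nmid u$, the numbers
$\lambda(up^n)=n/(n+\log u)$ are dense in $[0,1]$. So, by
Proposition~\ref{main:prop} with $\ud=(2,2,\dots)$, the set $\cS$ is dense in
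$[3,7/2]$. For the rest, we set $f_d(x)=(1-x)/d$, so that
$\theta_k=f_{d_k}(\theta_{k-1})$.

(i) We have $[2,3]\subseteq\cS$ by Theorem~\ref{main:thm:dim} and the example
of \cite{BS} quoted in the introduction. Since
$\mu(p,\ud)=2+1/(1-\theta(\ud))$, it remains to show that each
$\theta\in\left]0,1/7\right]$ is equal to $\theta(\ud)$ for some $\ud$. The
interval $I=[1/7,3/7]$ is the union of its images under $f_2$, $f_3$ and $f_4$.
So, starting from any point of $I$, we can come arbitrarily close to any other
point of $I$ by applying these maps, without leaving $I$. Choose an integer
$d\ge2$ such that $y=1-d\theta\in I$. We construct $\ud$ by repeating the
following moves, with a precision that tends to $0$. First we apply $f_3$,
which maps $[0,1/2]$ into $I$. Then we approach $y$ within $I$. Finally we
apply $f_d$. As $f_d(y)=\theta\le1/7$, we get $\theta(\ud)=\theta$.

(ii) The maps $f_2$ and $f_3$ send $J=[1/5,2/5]$ onto the disjoint subintervals
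$[3/10,2/5]$ and $[1/5,4/15]$. So their attractor has dimension $s$ (see
\cite[Chapter~9]{F}). It contains $\theta(\ud)$ for each sequence $\ud$ in
$\{2,3\}$. As $z$ runs through a countable set, this gives the upper bound.

For the lower bound, fix $m\ge1$, and call \emph{block} any word of length
$m+2$ on $\{2,3\}$ which begins with $(2,2)$. Let $K_m$ be the attractor of the
$2^m$ maps obtained by applying successively the $f_d$ along a block. Its
dimension $s_m$ satisfies $4^{-s_m}(2^{-s_m}+3^{-s_m})^m=1$, and so it tends to
$s$ as $m\to\infty$. We have $f_2(f_2(J))=[3/10,7/20]$, and each of $f_2$ and
$f_3$ divides the distance to the end points of $J$ by at most $3$. Thus,
starting from $J$, all values reached along a block are at least
$1/5+\epsilon$, where $\epsilon=3^{-m}/20$. The map
$\varphi=f_3\circ f_2$ is an increasing contraction with fixed point $1/5$.
Choose $n$ such that $\varphi^n(J)\subseteq[1/5,1/5+\epsilon]$. Given
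$y\in K_m$, we take $d_1=3$, so that $\theta_1\in J$, and then we alternate
strings of blocks which bring $\theta_k$ closer and closer to $y$, with $n$
copies of the word $(2,3)$. This gives $\theta(\ud)=\varphi^n(y)>1/5$. So
$\cS\cap\left]13/4,7/2\right]$ contains the image of $K_m$ under
$y\mapsto2+1/(1-\varphi^n(y))$, a set of dimension $s_m$.
\end{proof}

Our arguments do not determine $\cS$ between $19/6$ and $13/4$. In particular,
we do not know whether every $\xi$ with $\muhat(\xi)>3$ is equivalent to one of
the products $\xi(z,\ud)$.

\end{document}
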